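\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{st}{Statement}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\SL{{\cal S}}

\title{Deletion of Chords and the Classification of Multi-Virtual Links without Classical Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kauffman posed the problem of classifying diagrams which have several
types of virtual crossings and no classical crossings. We solve it for
knots, links and string links in the plane, with full detour moves and
any finite number of types. For knots and string links, one explicit sum
of Gauss subdiagrams is a complete invariant. Links are classified by the
orbits of this sum under a nilpotent group, and their equivalence is
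decidable. The proof relies on the projections which delete all chords of
one type.

The knots form a finitely generated abelian group, which is $0$, $\Z$ and
$\Z^{4}$ for two, three and four types. As a corollary, connected
diagrams with classical crossings are classified up to detour moves.
\end{abstract}

\section{Introduction. Basic Notions}

In virtual knot theory \cite{Ka1}, virtual crossings carry no
information. A diagram is determined up to detour moves by the Gauss
diagram of its classical crossings, and a diagram without classical
crossings is trivial.

In {\em multi-virtual} knot theory, introduced by Kauffman \cite{Ka2},
there are several types of virtual crossings, each with its own detour
move. Both facts then fail, because no move applies to a triangle with
crossings of three different types. So the first question of the theory
is what information the virtual crossings carry by themselves. In
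\cite[Section~6]{Ka3}, Kauffman asks for a classification of diagrams
which have only virtual crossings of several types, in the plane and on
other surfaces, under full or strict detours. We give this classification
in the plane under full detours. The other variants are not treated here.

Earlier work on multi-virtual links has produced bracket polynomials
\cite{Ka2}, operator quandles and their cocycle invariants \cite{KMV},
and multi-virtual braid groups \cite{BKNP}. To our knowledge, no complete
invariant was known for three or more types.

Several of our tools have well-known prototypes. Sums over Gauss
subdiagrams are taken from Goussarov, Polyak and Viro \cite{GPV}, and the
relations between subdiagrams are signed versions of those of Vassiliev
theory \cite{BN}. Projections which delete chords are a standard tool of
parity theory \cite{Man}. Our calculus of commutators resembles those of
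Gusarov \cite{Gu} and Habiro \cite{Ha}. The types of crossings behave
much as the components do in Milnor's link homotopy \cite{Mi}, and we
pass from string links to links by an analogue of the partial
conjugations of Habegger and Lin \cite{HL}.

The rest of this section contains the definitions. In Section 2 we state
the results and deduce the main theorem from two key theorems, which are
proved in Section 3. Section 4 deals with knots, links and diagrams with
classical crossings. Section 5 lists what remains open.

\subsection{Diagrams and moves}

Fix a set of $k$ types $\{0\}\cup C$, where $C=\{1,\dots,k-1\}$. The
elements of $C$ are called {\em colours}. A {\em diagram} is a generic
immersion of numbered oriented circles in the plane, in which every
double point is either a classical crossing or a virtual crossing of one
of the $k$ types.

\begin{dfn}
A {\em detour move} takes an arc all of whose crossings (possibly none)
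are virtual of one type $\alpha$, and replaces it by any other arc with
the same ends. All the new crossings get the type $\alpha$. Two diagrams
are {\em equivalent} if they are related by detour moves and planar
isotopy. A diagram without classical crossings is {\em purely virtual}.
\end{dfn}

A generic homotopy of the arc splits a detour move into local moves.
These are $\Omega_1$ for a virtual crossing, $\Omega_2$ for two virtual
crossings of the same type, and $\Omega_3$, in which a branch with two
virtual crossings of the same type passes through a crossing of any kind.

A {\em string diagram} is a purely virtual diagram of $n$ strands in the
strip ${\mathbb R}\times[0,1]$, the $i$-th strand going from $(i,0)$ to
$(i,1)$. The equivalence classes of string diagrams form a monoid
$\SL_n$. In a product $DD'$ the diagram $D$ is at the bottom. The words
``below'' and ``above'' always refer to the order along a strand.

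\subsection{Coloured Gauss diagrams}

The {\em Gauss diagram} of a purely virtual diagram has one chord of
colour $\alpha$ for every crossing of type $\alpha\in C$. Crossings of
type $0$ are not recorded. A chord is directed from a branch $p$ to a
branch $q$ if the tangent vectors of $p$ and $q$, in this order, form a
positive basis.

Exactly as for virtual knots \cite{Ka1,GPV}, every Gauss diagram can be
realized, and it determines the diagram up to detours of type $0$.
Equivalence is therefore generated by the local moves read on Gauss
diagrams. The same holds for strands in a disc with any fixed position of
their ends. We use one letter for a diagram, its Gauss diagram and its
class.

For $\alpha\in C$, let $d_\alpha$ be the {\em projection} which deletes
all chords of colour $\alpha$. It changes the type $\alpha$ into the type
$0$, so it takes detours to detours. Thus the $d_\alpha$ are commuting
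idempotent endomorphisms of $\SL_n$. For $S\subset C$ we write $D|_S$ for
the result of deleting all colours outside $S$.

\subsection{Rainbow subdiagrams}

A Gauss diagram is {\em rainbow} if no two of its chords have the same
colour.

\begin{dfn}
The abelian group $\A_n$ is generated by the rainbow diagrams on $n$
strands, subject to the following relations.
\begin{enumerate}
\item[(AS)] Reversing a chord multiplies a diagram by $-1$.
\item[(1T)] A diagram with a chord whose ends are adjacent is zero.
\item[(4T)] Let $F$ be a rainbow diagram without the colour $\alpha$, let
$x,y$ be the ends of a chord of $F$, and let $z$ be a further point on
the strands. Add to $F$ an $\alpha$-chord from $z$ to a point just below
or just above $x$, and call the results $F_x^-$ and $F_x^+$. Define
$F_y^\pm$ in the same way. Then
$$F_x^- - F_x^+ + F_y^- - F_y^+=0.$$
\end{enumerate}
For a string diagram $D$ we put
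$$Z(D)=\sum_{F\subset D,\ F\ {\rm rainbow}}F\ \in\ \A_n,$$
where the sum runs over all sets of chords of $D$ with distinct colours.
\end{dfn}

The group $\A_n$ has finitely many generators and relations, so equality
in it is decided by integer linear algebra. It is the direct sum of the
subgroups $\A_n^S$ spanned by the diagrams whose set of colours is
exactly $S$. We write $Z_S(D)$ for the components of $Z(D)$.

\section{Statements of Main Results}

Our main result is the following.

\begin{thm}\label{main}
Two string diagrams $D$ and $D'$ are equivalent if and only if
$Z(D)=Z(D')$.
\end{thm}

For knots we can also say exactly which values occur. For
$S\ne\emptyset$, let $Q_S$ be the quotient of $\A_1^S$ by all diagrams
which are products of two non-empty diagrams. Up to isomorphism it
depends only on $r=|S|$, and we also denote it by $Q_r$. Let $z_S(D)$ be
the image of $Z_S(D)$ in $Q_S$.

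\begin{thm}\label{knots}
Closure is a bijection from $\SL_1$ to the set of purely virtual knots.
These knots form an abelian group under connected sum, and the invariants
$z_S$ give an isomorphism of this group with
$$\bigoplus_{\emptyset\ne S\subset C}Q_S\ \cong\
\bigoplus_{r=1}^{k-1}Q_r^{\,\binom{k-1}{r}}.$$
Moreover, $Q_1=0$ and $Q_2\cong Q_3\cong\Z$.
\end{thm}

\begin{crl}\label{small}
With two types, every purely virtual knot is trivial. With three types,
these knots form an infinite cyclic group, generated by the trefoil curve
with one crossing of each type. With four types, they form the group
$\Z^4$.
\end{crl}

\begin{thm}\label{links}
There is an explicit finite set of automorphisms of $\A_n$, generating a
nilpotent group $U_n$, with the following property. The closures of
string diagrams $D$ and $D'$ are equivalent if and only if $Z(D)$ and
$Z(D')$ lie in one orbit of $U_n$. The equivalence of purely virtual
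links is algorithmically decidable.
\end{thm}

A diagram with classical crossings has an {\em underlying graph}. Its
vertices are the classical crossings, taken with their cyclic orders and
their over/under structure, and its oriented edges are the arcs between
them. For $k=1$ this graph determines the diagram up to detours. For
general $k$, the invariant $Z$ is exactly what has to be added.

\begin{crl}\label{classical}
Fix a connected underlying graph with at least one vertex, and a rooted
spanning tree in it. With every diagram $D$ of this graph one can
associate an explicit string diagram $D^\flat$, so that $D$ and $D'$ are
related by detour moves, as diagrams of this graph, if and only if
$Z(D^\flat)=Z(D'^\flat)$.
\end{crl}

Theorem \ref{main} follows from two key theorems. If $c$ is a chord of
$D$, let $D_c$ be obtained from $D$ by deleting all the other chords of
the same colour as $c$.

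\begin{thm}\label{inv}
Equivalent string diagrams have the same value of $Z$.
\end{thm}

\begin{thm}\label{add}
The monoid $\SL_n$ is a group. For every colour $\alpha$ the kernel
$M_\alpha$ of $d_\alpha$ is abelian, and the element
$\delta_\alpha(D)=D\cdot d_\alpha(D)^{-1}$ of $M_\alpha$ satisfies
$$\delta_\alpha(D)=\prod_{c}\delta_\alpha(D_c),$$
where $c$ runs over the $\alpha$-chords of $D$.
\end{thm}

\begin{proof}[Proof of the Main Theorem (Theorem \ref{main})]
In view of Theorem \ref{inv}, we have to recover the class of $D$ from
$Z(D)$.

Let $S=\{\alpha_1,\dots,\alpha_r\}$ be non-empty. Take the free group on
the symbols $X_V$, $V\subset S$, and let $d_\alpha$ act on it by
$X_V\mapsto X_{V\setminus\{\alpha\}}$. Put
$$W_0=X_S,\qquad W_i=W_{i-1}\cdot d_{\alpha_i}(W_{i-1})^{-1}.$$
The symbol $X_S$ occurs in $W_r$ exactly once. Since the $d_\alpha$ are
commuting idempotents, $d_\alpha(W_r)=1$ for all $\alpha\in S$. Let
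$p_S(D)\in\SL_n$ be the value of $W_r$ at $X_V=D|_V$. It depends only on
the class of $D$. It lies in the abelian group
$M_S=\bigcap_{\alpha\in S}M_\alpha$, which we write additively.

Fix $\alpha\in S$. In the word $p_S(D)$ substitute
$D|_V=\delta_\alpha(D|_V)\cdot D|_{V\setminus\{\alpha\}}$ for every $V$
containing $\alpha$, and collect the factors $\delta_\alpha$ on the left.
The remaining factors cancel, because $d_\alpha(W_r)=1$. Thus $p_S(D)$ is
a product of conjugates of the elements $\delta_\alpha(D|_V)^{\pm1}$, and
the conjugating elements depend only on $d_\alpha(D)$. We have
$d_\alpha(D_c)=d_\alpha(D)$ for every $\alpha$-chord $c$. Hence Theorem
\ref{add}, applied to each $D|_V$, gives $p_S(D)=\sum_c p_S(D_c)$. Doing
this for all colours of $S$ in turn, we get
\begin{equation}\label{expand}
p_S(D)=\sum_F p_S(F),
\end{equation}
where $F$ runs over the rainbow subdiagrams of $D$ with set of colours
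$S$. In particular, $p_S(D)=0$ if $D$ misses a colour of $S$.

The elements $p_S(F)$ satisfy the relations of $\A_n^S$. Indeed, a chord
with adjacent ends is removed by $\Omega_1$, and then a colour is
missing. This gives (1T). Next, add to $F$ a parallel copy of one of its
chords with the opposite direction. The two chords are removed by
$\Omega_2$, so (\ref{expand}) gives (AS). Finally, in the notation of
(4T), add to $F$ two $\alpha$-chords which start next to each other at
$z$ and end just below $x$ and just below $y$. A move $\Omega_3$ puts
these ends just above $x$ and $y$. By (\ref{expand}),
$$p_S(F_x^-)+p_S(F_y^-)=p_S(F_x^+)+p_S(F_y^+).$$
So $F\mapsto p_S(F)$ defines a homomorphism $\bar p_S:\A_n^S\to M_S$, and
\begin{equation}\label{factor}
p_S(D)=\bar p_S(Z_S(D)).
\end{equation}

Now let $Z(D)=Z(D')$. We prove $D|_S=D'|_S$ in $\SL_n$ by induction on
$|S|$. This is clear for $S=\emptyset$. Suppose it holds for all proper
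subsets of $S$. By (\ref{factor}) we have $p_S(D)=p_S(D')$. Since $X_S$
occurs in $W_r$ only once, it follows that $D|_S=D'|_S$. The case $S=C$
is the theorem.
\end{proof}

\section{Proofs of Key Theorems}

\subsection{The Proof of Theorem \ref{inv}}

For $\Omega_1$, the subdiagrams containing the new chord vanish by (1T).
For $\Omega_2$, a rainbow subdiagram contains at most one of the two new
chords. These chords have opposite directions, so the new terms cancel in
pairs by (AS).

Consider $\Omega_3$. The subdiagrams containing at most one chord of the
move are the same before and after it. There are other rainbow
subdiagrams only if the three crossings have types $\alpha,\alpha,\beta$
for two different colours $\alpha,\beta$. They then contain the
$\beta$-chord and one of the two $\alpha$-chords.

Let $z$ be the branch with the two $\alpha$-crossings, and let $x,y$ be
the other branches. Put $a_x=1$ if the $\alpha$-chord goes from $z$ to
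$x$. Put $o_x=1$ if, before the move, its end on $x$ lies below the end
of the $\beta$-chord. In the opposite cases these signs are $-1$. Define
$a_y,o_y$ in the same way. The value of $Z$ before the move minus its
value after the move is a sum of expressions
$$a_xo_x(F_x^- -F_x^+)+a_yo_y(F_y^- -F_y^+).$$
Suppose first that $x$ and $y$ are both oriented from $z$ towards their
common crossing. Then $o_x=o_y=1$, and $a_x=a_y$ because $x$ and $y$
cross $z$ in the same direction. Reversing $x$ changes both $a_x$ and
$o_x$, and similarly for $y$. So $a_xo_x=a_yo_y$ in all cases, and the
expression vanishes by (4T). \qed

\subsection{The Proof of Theorem \ref{add}}

Let $\alpha_{pq}\in\SL_r$ be the diagram with a single $\alpha$-chord,
going from the strand $p$ to the strand $q\ne p$. We call it a {\em
letter} of colour $\alpha$. Letters with disjoint indices commute. For
distinct $x,y,z$, the moves $\Omega_2$ and $\Omega_3$ give
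\begin{equation}\label{rel}
\alpha_{xy}\alpha_{yx}=1,\qquad
\alpha_{zx}\alpha_{zy}=\alpha_{zy}\alpha_{zx},\qquad
(\alpha_{zx}\alpha_{zy})\,\beta_{xy}=\beta_{xy}\,(\alpha_{zx}\alpha_{zy}).
\end{equation}
Here the second relation is $\Omega_3$ for the types $\alpha,\alpha,0$.
So the letters generate a group $P_r\subset\SL_r$, and all letters of one
colour commute. Let $N_r(\alpha)$ be the normal closure in $P_r$ of the
letters of colour $\alpha$. Adding empty strands and renumbering the
strands respect these subgroups, so we usually write $N(\alpha)$.

\begin{dfn}
A {\em block} in a Gauss diagram is a collection of $r$ disjoint arcs,
called its {\em legs}, such that every chord with one end on these arcs
has both ends on them. A block represents an element of $\SL_r$. It is an
{\em $\alpha$-block} if this element lies in $N_r(\alpha)$.
\end{dfn}

Several legs may lie on one strand. A block can be replaced by any other
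block which represents the same element of $\SL_r$. Indeed, using
crossings of type $0$ we can draw the block as a string diagram in a
rectangle, with the rest of the diagram outside.

\begin{st}\label{pass}
An end of an $\alpha$-chord which does not belong to a given
$\alpha$-block can be moved across any leg of this block.
\end{st}

\begin{proof}
Put $q=r+1$. Let $H$ be the subgroup of those $h\in P_r$ which commute in
$P_{r+1}$ with $\alpha_{qx}$ for all $x\le r$. Blocks representing
elements of $H$ have the required property: take for the strand $q$ a
small arc around the other end of the chord. The group $H$ contains the
letters of colour $\alpha$, so it suffices to prove that $H$ is normal.

Let $h\in H$ and let $\lambda\in P_r$ be a letter. We must show that
$\lambda h\lambda^{-1}$ commutes with $\alpha_{qx}$, that is, that $h$
commutes with $w=\lambda^{-1}\alpha_{qx}\lambda$. We have $w=\alpha_{qx}$
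unless $\lambda=\beta_{xy}^{\varepsilon}$ with $\beta\ne\alpha$ and
$\varepsilon=\pm1$. In that case we claim that
\begin{equation}\label{twoforms}
w=\beta_{qy}^{\varepsilon}\,\alpha_{qx}\,\beta_{qy}^{-\varepsilon}
 =\alpha_{qx}\alpha_{qy}\cdot
  \beta_{xq}^{\varepsilon}\,\alpha_{yq}\,\beta_{xq}^{-\varepsilon}.
\end{equation}
The first expression holds because $\beta_{qy}\beta_{xy}$ commutes with
$\alpha_{qx}$ by (\ref{rel}). For the second one, note that
$\alpha_{qx}\alpha_{qy}$ commutes with $\lambda$, so that
$w=\alpha_{qx}\alpha_{qy}\cdot\lambda^{-1}\alpha_{yq}\lambda$. Then use
the fact that $\beta_{xq}\beta_{xy}$ commutes with $\alpha_{yq}$.

In the first expression of (\ref{twoforms}), all ends on the strand $x$
have the colour $\alpha$. In the second one, all ends on the strand $y$
have the colour $\alpha$.

In the diagram $wh$, regard $w$ as a block with three legs, lying on $q$,
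$x$ and $y$. Write it in the first form. Since $h\in H$, we can carry its
leg on $x$ across the leg of $h$. It is still a block representing $w$.
Rewrite it in the second form, and carry its leg on $y$ across the leg of
$h$, one end at a time. The result is $hw$.
\end{proof}

\begin{st}\label{swap}
The group $N_r(\alpha)$ is abelian. Adjacent legs of two disjoint
$\alpha$-blocks can be interchanged.
\end{st}

\begin{proof}
Every $h\in N_r(\alpha)$ commutes with every letter $\alpha_{xy}\in P_r$:
move the two ends of the chord across $h$ one after the other, by
Statement \ref{pass}. The same applies to all conjugates of $h$. So $h$
commutes with all conjugates of these letters, and they generate
$N_r(\alpha)$.

For the second claim, join the two adjacent legs into one arc. The two
blocks become one block representing a product $gh$ with
$g,h\in N(\alpha)$. Replacing it by $hg$ interchanges the two legs.
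\end{proof}

Call an $n$-strand diagram {\em $\alpha$-elementary} if all its chords
form one $\alpha$-block. By Statement \ref{swap}, such diagrams commute
in $\SL_n$. They are also invertible. Indeed, multiply the diagram with
block $g$ by the diagram with block $g^{-1}$ and the same arrangement of
legs. Move each leg of the second block down to the corresponding leg of
the first one. We obtain one block representing $gg^{-1}=1$. Hence the
products of $\alpha$-elementary diagrams form an abelian group
$M'_\alpha$, and $d_\alpha$ is trivial on it.

\begin{st}\label{comb}
Let $E$ be a string diagram without $\alpha$-chords. For each way of
adding an $\alpha$-chord $c$ to $E$ there is an element
$u(c)\in M'_\alpha$ with the following property. If $D$ is obtained from
$E$ by adding $\alpha$-chords $c_1,\dots,c_s$, then
$$D=u(c_1)\cdots u(c_s)\cdot E .$$
\end{st}

\begin{proof}
The ends of the chords of $E$ divide the strands into {\em gaps}. We
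consider diagrams which consist of $E$ and some disjoint $\alpha$-blocks
with legs in the gaps. The {\em position} of a block is the list of the
gaps containing its legs, together with the order of its own legs within
each gap. By Statement \ref{swap}, the class of the diagram depends only
on the blocks and their positions.

Each block will carry a {\em label} $S\subset C$ containing $\alpha$,
such that the block lies in $N(\sigma)$ for all $\sigma\in S$. At the
start, each $c_i$ is a block with label $\{\alpha\}$.

We push a block $g$ with label $S$ downwards. On some strand, take its
lowest leg which is not in the bottom gap. We may assume that this leg
lies directly above an end of a chord of $E$, of colour $\beta$. Extend
the leg over this end, and add a small arc around the other end of the
chord. We get a block representing $\lambda g$, where $\lambda$ is a
letter of colour $\beta$. If $\beta\in S$, then $\lambda g=g\lambda$ by
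Statement \ref{swap}. Otherwise we write
\begin{equation}\label{step}
\lambda g=g'\cdot g\cdot\lambda,\qquad g'=\lambda g\lambda^{-1}g^{-1}.
\end{equation}
The subgroups $N(\sigma)$ are normal, so $g'$ can be given the label
$S\cup\{\beta\}$. In both cases the leg of $g$ has moved one gap down and
$E$ is unchanged. At most one new block has appeared, and its label is
strictly larger than $S$.

After finitely many steps all legs of $g$ are in the bottom gaps. By
induction on $|C\setminus S|$, the finitely many new blocks can be
brought to the bottom gaps as well.

Fix one such procedure for the single chord $c$. It ends with a
collection of $\alpha$-blocks below $E$. By Statement \ref{swap}, they
form a product $u(c)$ of $\alpha$-elementary diagrams. Each step depends
only on $E$, on the block being moved and on its position, and it does
not change the positions of the other blocks. So in $D$ we can carry out
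the procedures for $c_1,\dots,c_s$ one after another. This gives the
formula.
\end{proof}

By Statement \ref{comb}, every diagram $D$ lies in
$M'_\alpha\cdot d_\alpha(D)$. Induction on the number of colours present
in $D$ shows that $D$ is invertible, so $\SL_n$ is a group. It also
follows that $M_\alpha=M'_\alpha$, which is abelian. Finally, take
$E=d_\alpha(D)$. Then $\delta_\alpha(D_c)=u(c)$ and
$\delta_\alpha(D)=\prod_c u(c)$. This proves Theorem \ref{add}. \qed

\section{The Group of Knots, Links, and Classical Crossings}

We may draw diagrams on the sphere, because passing an arc through
infinity is a detour move.

\subsection{Knots: the proof of Theorem \ref{knots}}

Choose a base point on a knot diagram and remove a small disc around it
from the sphere. What remains is a diagram of one strand in a disc, and
its Gauss diagram gives an element of $\SL_1$. Local moves away from the
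base point do not change this element.

Now move the base point through a crossing. Equivalently, replace a short
arc which crosses the knot just before the base point by an arc which
crosses it just after the base point, with a crossing of the same type.
This is a detour move in the complementary disc. So we have a
well-defined inverse of the closure map.

The diagrams $DD'$ and $D'D$ have the same closure, hence the group
$\SL_1$ is abelian. In additive notation,
$$p_S=\prod_{\alpha\in S}(1-d_\alpha)\prod_{\alpha\notin S}d_\alpha .$$
These maps are orthogonal projections, and $\SL_1$ is the direct sum of
their images over all non-empty $S$.

A subdiagram of $DD'$ is the product of a subdiagram of $D$ and a
subdiagram of $D'$. Therefore $z_S$ is a homomorphism. If a generator of
$\A_1^S$ is a product of two non-empty diagrams, then each factor misses
a colour of $S$, and $p_S$ vanishes on both. Hence $\bar p_S$ descends to
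$Q_S$, and $\bar p_Sz_S=p_S$ by (\ref{factor}). For a generator $F$ of
$Q_S$ we have $z_Sp_S(F)=F$, because $z_S$ vanishes on all proper
subdiagrams of $F$. So $\bar p_S$ is an isomorphism of $Q_S$ onto the
image of $p_S$, and it identifies $z_S$ with $p_S$. This gives the
required isomorphism.

It remains to compute $Q_r$ for $r\le3$. By (AS) we may direct all chords
upwards and write a diagram as the word formed by the colours of its
ends. For $r\le 3$ all products vanish by (1T). Clearly $Q_1=0$. The
group $Q_2$ has the generators $abab$ and $baba$, and the only
non-trivial relation is $abab+baba=0$. So $Q_2\cong\Z$.

For $r=3$, each ordering $abc$ of the colours gives five words without
equal adjacent letters:
\begin{gather*}
[abc]_1=abcabc,\qquad [abc]_2=abacbc,\qquad [abc]_3=abcacb,\\
[abc]_4=abcbac,\qquad [abc]_5=abcbca.
\end{gather*}
A relation (4T) is described by a word in the letters $a,b,b,c,c$, where
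$a$ marks the point $z$ and the letters $b$ mark $x$ and $y$. If the word
contains $bb$ or $cc$, the relation follows from (1T). The other twelve
words give the following relations.
$$
\begin{array}{rll}
1. & abcbc & [abc]_1=[abc]_2+[abc]_4\\
2. & bacbc & [bac]_4=[abc]_2+[bac]_1\\
3. & bcabc & [bac]_4=[abc]_1+[bca]_3\\
4. & bcbac & [bac]_1=[abc]_4+[bca]_3\\
5. & bcbca & [bac]_3+[bca]_2=[abc]_5+[bca]_1\\
6. & acbcb & [acb]_2+[acb]_4=[acb]_1+[acb]_5\\
7. & cabcb & [cab]_1=[cab]_3+[cab]_4\\
8. & cbacb & [cba]_3=[cab]_4+[cba]_1\\
9. & cbcab & [cba]_3=[cab]_1+[cba]_2\\
10. & cbcba & [cba]_1=[cab]_3+[cba]_2\\
11. & cbabc & [cab]_5+[cba]_5=0\\
12. & bcacb & [bac]_5+[bca]_5=[abc]_3+[bca]_4
\end{array}
$$
Each of them holds for all orderings of the colours. Relations 1 and 6
give $[abc]_5=0$, and relations 1 and 7 give $[abc]_2=[abc]_3$. Then
relation 9 gives $[abc]_1=0$, so that $[abc]_4=-[abc]_2$. By relations 2
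and 10, the element $[abc]_2$ is alternating in $a,b,c$. Thus
$$[abc]_1=[abc]_5=0,\qquad
[abc]_2=[abc]_3=-[abc]_4={\rm sgn}(abc)\cdot t,$$
where $t=[123]_2$. Conversely, these values with $t=1\in\Z$ satisfy all
twelve relations. Hence $Q_3\cong\Z$. \qed

\medskip

Corollary \ref{small} follows at once, since the trefoil curve with
crossings of types $0,1,2$ has the Gauss word $1212$.

\subsection{Links: the proof of Theorem \ref{links}}

We define a finite set of {\em commutators}. The letters
$\alpha_{01}^{\pm1}$ are commutators with label $\{\alpha\}$. Suppose
that $g$ is a commutator with label $S$ and indices $0,\dots,s$. Let
$\lambda=\beta_{i,s+1}^{\pm1}$, where $\beta\notin S$ and $1\le i\le s$.
Then $\lambda g\lambda^{-1}g^{-1}$ is a commutator with label
$S\cup\{\beta\}$. As in Statement \ref{comb}, a commutator lies in
$N(\sigma)$ for every colour $\sigma$ of its label.

A {\em conjugating pair} on a strand $x$ consists of two blocks $g$ and
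$g^{-1}$, where $g$ is a commutator, placed as follows. The leg $0$ of
$g$ is at the very beginning of $x$, and the leg $0$ of $g^{-1}$ is at
the very end of $x$. For $i\ge1$, the leg $i$ of $g^{-1}$ lies directly
below the leg $i$ of $g$, and we call the two together a {\em double
leg}. In the closure, the two blocks merge into one block representing
$g^{-1}g=1$. So adding a conjugating pair does not change the closure.

A {\em partial conjugation} $\tau$ adds to a string diagram $D$ a
conjugating pair whose double legs all lie below $D$, in a prescribed
arrangement. There are finitely many partial conjugations, and each is
well defined on $\SL_n$. Each is also a bijection of $\SL_n$. Its inverse
is the same operation with $g^{-1}$ in place of $g$, because the four
added blocks cancel in pairs by Statement \ref{swap}.

\begin{st}\label{markov}
Two elements of $\SL_n$ have equivalent closures if and only if they are
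related by partial conjugations and their inverses.
\end{st}

\begin{proof}
We have just seen the ``if'' part. For the converse, put a base point on
every component. Local moves away from the base points do not change the
element of $\SL_n$. So it suffices to compare $D$ with the diagram $D'$
obtained by moving the lowest end on a strand $x$ to the top of this
strand. Let $c$ be the chord with this end, and let $\alpha$ be its
colour.

Add to $D'$ a conjugating pair in which $g$ is a single $\alpha$-chord,
directed like $c$, with the double leg directly above the other end of
$c$. Then $g^{-1}$ cancels $c$ by $\Omega_2$, and what remains is $D$.

We now push the double legs down through $D'$, as in Statement
\ref{comb}. Suppose that a double leg of a pair $(g,g^{-1})$ meets an end
of a chord $\lambda$ of $D'$. If the colour of $\lambda$ belongs to the
label of $g$, then both legs pass freely. Otherwise, passing them one
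after the other replaces $g^{\pm1}$ by
$\lambda g^{\pm1}\lambda^{-1}=(g'g)^{\pm1}$, with $g'$ as in
(\ref{step}). The two new legs form a double leg directly below the other
end of $\lambda$. By Statement \ref{swap}, we obtain the old pair with
its double leg moved down, and a new conjugating pair $(g',g'^{-1})$ with
a larger label.

As before, this process stops. All double legs then lie below $D'$. By
Statement \ref{swap}, the result is the image of $D'$ under a composition
of partial conjugations.
\end{proof}

For a rainbow diagram $F$, let $\hat\tau(F)$ be the sum of all rainbow
subdiagrams of $\tau(F)$ which contain $F$. The added ends lie below or
above all ends of $F$, so $\hat\tau$ respects (AS), (1T) and (4T). By
construction, $Z(\tau D)=\hat\tau Z(D)$. The map $\hat\tau-1$ increases
the number of chords, so $\hat\tau$ is an automorphism of $\A_n$. Let
$U_n$ be the group generated by all the $\hat\tau$. Theorem \ref{main}
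and Statement \ref{markov} show that the closures of $D$ and $D'$ are
equivalent exactly when $v=Z(D)$ and $v'=Z(D')$ lie in one orbit of
$U_n$.

The group $U_n$ acts trivially on the successive quotients of the finite
filtration of $\A_n$ by the number of chords. Hence $\A_n\rtimes U_n$ is
a finitely generated nilpotent group. The elements $v,v'$ lie in one
orbit if and only if they are conjugate in this group. By Blackburn's
theorem \cite{Bl}, non-conjugate elements of a finitely generated
nilpotent group remain non-conjugate in some finite quotient. If this
quotient has order $m$, then $v$ and $v'$ lie in different orbits of
$U_n$ in the finite group $\A_n/m\A_n$.

We now run two searches in parallel. One looks for a word in the
$\hat\tau^{\pm1}$ which takes $v$ to $v'$. The other looks for an $m$
such that $v$ and $v'$ have different orbits in $\A_n/m\A_n$. Exactly one
of the two searches stops. \qed

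\subsection{Classical crossings: the proof of Corollary \ref{classical}}

Let $n$ be the number of edges outside the tree, and number them. Prolong
both ends of each such edge along the tree to the root, and erase the
tree. Every edge of the tree is thereby replaced by a thin band of
parallel arcs. Near the former vertices the bands merge without
crossings, and every virtual crossing turns into a group of crossings of
the same type. We get a drawing of $n$ loops at one vertex. Removing a
small disc around this vertex from the sphere leaves $n$ strands in a
disc. Let $D^\flat$ be their Gauss diagram.

A local move of $D$ at virtual crossings becomes the same move for bands
of parallel arcs, which is a sequence of detours. A branch passing
through a vertex becomes a band of arcs, each of which makes a detour. So
the class of $D^\flat$ in $\SL_n$ is invariant under detour moves of $D$.

Conversely, pull the vertices of $D$ along the tree towards the root,
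starting from the leaves. Every branch met on the way is passed by a
detour move. In the end the tree is small and has no virtual crossings,
and the diagram outside a disc around it is the one defining $D^\flat$.
If $D^\flat=D'^\flat$ in $\SL_n$, then the two outer parts are related by
detours, and hence so are $D$ and $D'$. It remains to apply Theorem
\ref{main}. \qed

\begin{rk}
Replace all classical crossings by virtual crossings of a new type. This
takes the classical Reidemeister moves to detour moves. So the maps $z_S$
for $k+1$ types are invariants of arbitrary multi-virtual knots with $k$
types. Already for $k=2$ this gives an invariant which takes all integer
values.
\end{rk}

\section{Problems Left Open}

The groups $Q_r$ are given by explicit finite presentations, but we have
computed them only for $r\le3$. We do not know their ranks in general, or
whether they have torsion.

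Corollary \ref{classical} concerns detour moves only. It does not decide
the equivalence of multi-virtual links when classical Reidemeister moves
are allowed as well.

Kauffman's problem \cite{Ka3} also covers strict equivalence and diagrams
on other surfaces. There, an arc cannot in general be carried to every
other arc with the same ends by local moves, so the chords should be
supplied with homotopy data. We do not know whether the corresponding sum
of rainbow subdiagrams is again a complete invariant.

\end{document}
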